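\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ch}{\widehat{C}_n}
\newcommand{\eps}{\epsilon}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}

\title{How short can a distribution-free confidence interval for regression be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for the conditional mean of a bounded response that must be valid for every distribution of the data. For a binary response and nonatomic features, Barber (2020) found the limiting minimum expected length, and asked what happens for a general bounded response. We determine this limit exactly for every distribution on $\R^d\times[0,1]$ with nonatomic features, and construct one algorithm that attains it for all of them. We also show that the optimum at sample size $n$ is within $O(n^{-1/2})$ of the limit, and within $O(n^{-1})$ under a mild condition. Neither exponent can be improved; the earlier bound, for the binary case, was $O((\log n/n)^{1/4})$. For features with point masses, we characterize the minimum length for each distribution, up to constants and a change in a trimming level.
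\end{abstract}

\section{Introduction}

Suppose we observe $(X_1,Y_1),\dots,(X_n,Y_n)$, drawn i.i.d.\ from an unknown distribution $P$ on $\R^d\times[0,1]$, and want a confidence interval for the regression function $\mu_P(x)=\E_P[Y\mid X=x]$ at a new feature vector $X_{n+1}$. Under a parametric model, or a known degree of smoothness, such intervals shrink as $n$ grows. Without assumptions they generally do not. If no value of $X$ is seen twice, the data cannot tell us how much of the variation in $Y$ is noise and how much comes from a rough regression function.

For $Y\in\{0,1\}$, \citet{barber} measured this obstruction exactly. She gave a lower bound on expected length that does not depend on $n$, and an algorithm that approaches it. Her analysis uses the fact that a Bernoulli distribution is determined by its mean, and she left general bounded responses as an open problem. \citet{lee} later proved a lower bound for bounded responses in terms of the conditional variance. That bound shows that the length does not vanish, but it does not identify the limit. For Gaussian-like noise of scale $\sigma$ it is of order $\sigma^2$, whereas we will see that the answer is of order $\sigma$.

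\subsection{Summary of contributions}

Fix $\alpha\in(0,1)$ and a closed set $\Ycal\subseteq[0,1]$ of possible responses. We use the notion of validity from \citet{barber} and \citet{lee}.

\begin{definition}\label{def:valid}
An algorithm $\Ch$ is \emph{valid} if
\[\PP_P\{\mu_P(X_{n+1})\in\Ch(X_{n+1})\}\ge1-\alpha\quad\text{for every distribution $P$ on $\R^d\times\Ycal$},\]
where the training points and the test point are i.i.d.\ from $P$.
\end{definition}

\noindent Writing $\leb$ for Lebesgue measure, set
\[\Len_P(\Ch)=\E_P[\leb(\Ch(X_{n+1}))],\qquad L_{\alpha,n}(P)=\inf_{\Ch\text{ valid}}\Len_P(\Ch).\]
Our results are as follows.

\begin{itemize}
\item \textbf{The exact limit for any bounded response.} Theorem~\ref{thm:lower} gives an explicit lower bound $L_\alpha(P)$ for nonatomic features. Corollary~\ref{cor:split} gives one valid algorithm whose length tends to $L_\alpha(P)$ for every such $P$. For a binary response, $L_\alpha(P)$ equals Barber's bound.

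\item \textbf{The distance to the limit.} Theorems~\ref{thm:lower} and~\ref{thm:oracle} show that, for nonatomic features,
\[0\le L_{\alpha,n}(P)-L_\alpha(P)\le\frac{3}{\sqrt{n+1}}+\frac1{2\alpha(n+1)},\]
and that the first term can be dropped under a mild condition. Theorem~\ref{thm:sharp} shows that both exponents are optimal.

\item \textbf{The cost of learning $P$.} Theorem~\ref{thm:adaptive} bounds the excess length of a data-driven algorithm by the Hellinger error of a fitted model. In a regular parametric binary problem this gives $O(n^{-1/2})$, where the sample splitting guarantee of \citet{barber} gives $O((\log n/n)^{1/4})$. For piecewise constant label probabilities, our rate is minimax optimal.

\item \textbf{Features with point masses.} For arbitrary $P$, Theorem~\ref{thm:atoms} bounds $L_{\alpha,n}(P)$ above and below by trimmed means of a single function. It implies the lower bound of \citet{lee}, and also captures the dependence on the noise.
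\end{itemize}

\subsubsection{Randomization and conventions}
As in \citet{barber}, algorithms may be randomized and may return the empty set, and probabilities include this randomness. Our lower bounds allow arbitrary jointly measurable sets. Our constructions return intervals and are valid for $\Ycal=[0,1]$, hence for every $\Ycal$. We write $N=n+1$. We let $P_x$ be a version of the law of $Y$ given $X=x$, defined for all $x$, and put $p(x)=\PP_P\{X=x\}$. The features are \emph{nonatomic} if $p\equiv0$. The letters $c,C$ denote positive universal constants.

\subsection{Related work}

\paragraph{Distribution-free inference for regression}
The first hardness result for Definition~\ref{def:valid} that we know of is \citet[Proposition 5.1]{vovk}. Following \citet{barber}, related results were proved for calibration by \citet{gupta} and for conditional medians by \citet{medarametla}; see \citet[Chapter 11]{book} for an overview. \citet{lee} showed that, for features spread evenly over $M$ points and noise of constant order, the optimal length has order $\min\{1,M^{1/4}n^{-1/2}\}$. We are not aware of an earlier exact limit for general bounded responses. Some restriction on the response is necessary, since otherwise the expected length is infinite \citep[Proposition 1]{lee}.

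\paragraph{Convex order and conformal calibration}
Our lower bound combines Barber's resampling argument with the martingale coupling theorem of \citet{strassen}. The underlying duality between conditional means and convex functions is familiar in Bayesian persuasion \citep{dworczak}. Our intervals compare a convex score with a uniform random variable. This extends Barber's construction, and is an instance of the randomized Markov inequality \citep{ramdas}; \citet{wang} uses similar randomized tests under a convex order constraint. To calibrate the scores we adapt conformal e-values \citep{vovke} and conformal risk control \citep{crc}.

\section{Main results: lower bounds}

All proofs are in the Appendix.

\subsection{A key lemma}

A valid algorithm must cover every random variable that could be the conditional mean of $Y$ given $X$ and some unobserved information. Let $\rho_n(P)=\binom{n+1}{2}\sum_xp(x)^2$, which is zero for nonatomic features.

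\begin{lemma}\label{lem:key}
Let $\Ch$ be valid. Let $(X,Z,Y)$ satisfy $(X,Y)\sim P$ and $\E[Y\mid X,Z]=Z$, and be independent of a training sample from $P$. Then
$\PP\{Z\notin\Ch(X)\}\le\alpha+\rho_n(P)$.
\end{lemma}

\noindent This is a direct extension of \citet[Lemma 1]{barber}. For binary $Y$, any $Z\in[0,1]$ with the correct conditional mean can be used. In general the available $Z$ depend on the whole of $P_x$, and the task is to find the one that is hardest to cover.

\subsection{A sharp lower bound on length}

For a distribution $Q$ on $[0,1]$, let $A_Q^-(u)=\E_Q(u-Y)_+$ and $A_Q^+(v)=\E_Q(Y-v)_+$. For $\eta\ge0$, define
\begin{align*}
G^\circ_\eta(Q)&=\min_{0\le u\le v\le1}\Big\{v-u+\sqrt{2\eta A_Q^-(u)}+\sqrt{2\eta A_Q^+(v)}\Big\},\\
G_\eta(Q)&=\min\{\eta,G^\circ_\eta(Q)\}.
\end{align*}
Both take values in $[0,1]$ and are continuous, concave and nondecreasing in $\eta$. Set
\begin{equation}\label{eq:L}
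L_\alpha(P)=\sup_{\eta\ge0}\big\{\E_P[G_\eta(P_X)]-\eta\alpha\big\}.
\end{equation}
Here and below, $P_X$ is the conditional law $P_x$ evaluated at $x=X$. Since $G_\eta\le1$, the supremum is attained in $[0,1/\alpha]$.

\begin{theorem}\label{thm:lower}
For every valid $\Ch$ and every $P$ on $\R^d\times\Ycal$,
\[\Len_P(\Ch)\ge L_{\alpha+\rho_n(P)}(P)\ge L_\alpha(P)-\rho_n(P)/\alpha.\]
In particular, $\Len_P(\Ch)\ge L_\alpha(P)$ if the features are nonatomic.
\end{theorem}

\subsubsection{Proof sketch for Theorem~\ref{thm:lower}}

The main step is the following fact about distributions on the line.

\begin{lemma}\label{lem:interval}
If $0<g<G_\eta(Q)$, there is an interval $I$ of length $g$ such that, for all $t\in\R$,
\[\int_I(s-t)_+\,ds\le\eta A_Q^+(t)\quad\text{and}\quad\int_I(t-s)_+\,ds\le\eta A_Q^-(t).\]
The interval can be chosen measurably in $(Q,g)$.
\end{lemma}

\noindent These inequalities allow us to construct $Z$ as in Lemma~\ref{lem:key} whose conditional law has density $1/\eta$ on an interval $I(X)$ of length nearly $G_\eta(P_X)$. Each unit of length that $\Ch(X)$ omits from $I(X)$ then costs $1/\eta$ in coverage. For nonatomic features, at most $\eta\alpha$ can therefore be omitted on average, which gives~\eqref{eq:L}.

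\subsubsection{Interpreting the lower bound}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item[(a)] If $Q$ is Bernoulli$(t)$, then $G_\eta(Q)=\min\{\eta,1,\sqrt{2\eta t},\sqrt{2\eta(1-t)}\}$. For binary $P$, $L_\alpha(P)$ equals the bound of \citet[Theorem 2]{barber}.
\item[(b)] Suppose $Y=\mu_P(X)+\xi\in[0,1]$, where $\xi$ is independent of $X$ and has an even density that is nonincreasing on $[0,\infty)$. If $\alpha<1/2$ and $\PP\{\xi>q\}=\alpha$, then
\[L_\alpha(P)=2\,\E[\xi\mid\xi>q].\]
\end{enumerate}
\end{corollary}

\subsubsection{Comparison to existing bounds}

In the setting of (b), the usual oracle prediction interval has half-length equal to the upper $\alpha/2$ quantile of the noise. For the conditional mean, this quantile is replaced by the expected shortfall at level $\alpha$. For example, take $\alpha=0.05$ and Gaussian noise with a small standard deviation $\sigma$, truncated far in the tails. Then $L_\alpha(P)\approx4.13\sigma$. The prediction interval has length about $3.92\sigma$, and the lower bound of \citet{lee} is at most $\sigma^2/3$.

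\section{Main results: upper bounds}

We first describe the intervals we will use. An \emph{action} $\tau$ is either the symbol $\emptyset$ or a tuple $(u,v,w^-,w^+)$, where $0\le u\le v\le1$ and $w^\pm\ge0$. We allow $w^-=0$ only if $u=0$, and $w^+=0$ only if $v=1$. With the convention $0/0=0$, a tuple has \emph{score} and \emph{size}
\[\phi_\tau(y)=\frac{(u-y)_+}{w^-}+\frac{(y-v)_+}{w^+}\quad(y\in[0,1]),\qquad|\tau|=v-u+\frac{w^-+w^+}2.\]
To \emph{play} this action, we draw $U\sim\mathrm{Unif}[0,1]$ and return $[u-Uw^-,v+Uw^+]\cap[0,1]$. To play $\emptyset$ we return the empty set, and we define $\phi_\emptyset\equiv1$ and $|\emptyset|=0$. In either case $\phi_\tau$ is convex, the expected length is at most $|\tau|$, and a point $s\in[0,1]$ is missed with probability at most $\phi_\tau(s)$. The \emph{full} action $(0,1,0,0)$ returns $[0,1]$ and has score zero.

For a finitely supported distribution $\nu$ on actions, let $\phi_\nu$ and $|\nu|$ denote the averages of $\phi_\tau$ and $|\tau|$. A \emph{plan} $\lambda$ assigns such a distribution $\lambda_x$ to each $x$, measurably. Put
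\[\size_P(\lambda)=\E_P|\lambda_X|,\qquad\cost_P(\lambda)=\E_P[\phi_{\lambda_X}(Y)].\]
Define $L_\alpha^\circ(P)$ as in~\eqref{eq:L}, with $G^\circ_\eta$ in place of $G_\eta$.

\begin{lemma}\label{lem:dual}
For every $P$, we have $L_\alpha(P)=\inf\{\size_P(\lambda):\cost_P(\lambda)\le\alpha\}$. The same infimum over plans that never use $\emptyset$ equals $L_\alpha^\circ(P)$.
\end{lemma}

The cost of a plan is an expectation of an observable quantity, so it can be controlled by exchangeability.

\begin{lemma}\label{lem:calib}
Suppose an algorithm plays an action drawn from a distribution that depends on the test feature and, symmetrically, on the training points. Given $N$ labeled points, let $\nu_j$ be this distribution when $X_j$ is the test feature and the other $n$ points are used for training. If $\sum_{j=1}^N\phi_{\nu_j}(Y_j)\le\alpha N$ for every data set, then the algorithm is valid.
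\end{lemma}

A \emph{working model} $Q=(Q_x)$ is a probability kernel from $\R^d$ to $[0,1]$. Let $P_N^Q$ be the distribution under which $X$ follows the empirical law of $X_1,\dots,X_N$ and $Y\mid X\sim Q_X$. The \emph{empirical plan} for $Q$ is a plan $\lambda$, chosen as a function of $P_N^Q$, such that\footnote{The choice can be made measurably. List the distinct $X_i$ in lexicographic order, and take the first qualifying plan on this list with rational parameters and weights. One exists because $L_\alpha$ is continuous in $\alpha>0$, so there is a nearly optimal plan with cost strictly below $\alpha$, which we can perturb.}
\begin{equation}\label{eq:empplan}
\cost_{P_N^Q}(\lambda)\le\alpha,\qquad\size_{P_N^Q}(\lambda)\le L_\alpha(P_N^Q)+\frac1{4N}.
\end{equation}
It uses the test feature $X_N$, but none of the responses.

\subsection{An oracle-tuned algorithm}

Our first algorithm is tuned to a given $P$, but is valid for every distribution. Let $\lambda$ be a plan that is either fixed or a symmetric function of $X_1,\dots,X_N$. Define
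\[b=\alpha N-\sum_{i=1}^N\lambda_{X_i}(\emptyset),\qquad R_i=\phi_{\lambda_{X_i}}(Y_i)-\lambda_{X_i}(\emptyset),\qquad S=\sum_{i=1}^nR_i,\]
where $\lambda_x(\emptyset)$ is the probability of the action $\emptyset$. We only use plans for which $b>0$ always. Draw $\tau\sim\lambda_{X_N}$. If $\tau=\emptyset$, play it. Otherwise play
\begin{equation}\label{eq:rescale}
\Big(u,\ v,\ \frac{Sw^-+u}b,\ \frac{Sw^++1-v}b\Big).
\end{equation}

\begin{theorem}\label{thm:oracle}
Algorithm~\eqref{eq:rescale} is valid. For every $P$, suitable choices of $\lambda$ give
\[L_{\alpha,n}(P)\le\min\Big\{L^\circ_\alpha(P),\ L_\alpha(P)+\frac3{\sqrt{n+1}}\Big\}+\frac1{2\alpha(n+1)}.\]
\end{theorem}

The remainder is therefore at most $1/(2\alpha(n+1))$ whenever $L^\circ_\alpha(P)=L_\alpha(P)$, that is, whenever empty intervals give no advantage. This holds in Corollary~\ref{cor:examples}(b), as its proof shows. It also holds if~\eqref{eq:L} has a maximizer $\eta>1$, because the two concave objectives agree on $[1,\infty)$. For a binary response, put $T=\min\{\mu_P(X),1-\mu_P(X)\}$. The right derivative at $\eta=1$ shows that it suffices to have $\E[\sqrt{T/2}\,\one{T<1/2}]>\alpha$.

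\subsection{A data-driven algorithm}

Now let $Q$ be a fixed working model, possibly incorrect, and let $\lambda$ be its empirical plan. Write $\tau+\delta$ for the action obtained by adding $\delta$ to both $w^-$ and $w^+$, with $\emptyset+\delta=\emptyset$. Set $\psi_i(\delta)=\E_{\tau\sim\lambda_{X_i}}[\phi_{\tau+\delta}(Y_i)]$ and
\begin{equation}\label{eq:delta}
\widehat\delta=\min\Big\{\delta\in(0,1]:(1-\delta)\Big(\sum_{i=1}^n\psi_i(\delta)+\frac1\delta\Big)\le\alpha N\Big\}.
\end{equation}
With probability $\widehat\delta$, play the full action. Otherwise draw $\tau\sim\lambda_{X_N}$ and play $\tau+\widehat\delta$.

We measure the error of the model by $\Delta_P(Q)=(\E_P[D(Q_X,P_X)^2])^{1/2}$, where
\[D(F,F')=\max_{\pm}\sup_{t\in[0,1]}\Big|\sqrt{A_F^\pm(t)}-\sqrt{A_{F'}^\pm(t)}\Big|.\]
The functions $(y-t)_+$ and $(t-y)_+$ are $1$-Lipschitz and take values in $[0,1]$. The inequality $(\sqrt a-\sqrt{a'})^2\le|a-a'|$ and the triangle inequality in $L^2$ therefore give
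\begin{equation}\label{eq:D}
D(F,F')^2\le\min\Big\{\mathsf W(F,F'),\ \int(\sqrt{dF}-\sqrt{dF'})^2\Big\},
\end{equation}
where $\mathsf W$ is the $1$-Wasserstein distance.

\begin{theorem}\label{thm:adaptive}
For every working model $Q$, algorithm~\eqref{eq:delta} is valid, and for every $P$,
\[\Len_P(\Ch)\le L_\alpha(P)+\frac{11\,\Delta_P(Q)}{\sqrt\alpha}+\frac8{\sqrt{\alpha(n+1)}}.\]
\end{theorem}

\subsubsection{Sample splitting for a fitted model}

\begin{corollary}\label{cor:split}
Fit $\widehat Q$ by any method on $\lfloor n/2\rfloor$ training points, and run algorithm~\eqref{eq:delta} on the others. The result is valid and satisfies, for every $P$,
\[\Len_P(\Ch)\le L_\alpha(P)+11\sqrt{\frac{\E[\Delta_P(\widehat Q)^2]}\alpha}+\frac{12}{\sqrt{\alpha n}}.\]
If $\widehat Q_x$ is the empirical law of the responses at the $k$ nearest neighbors of $x$, with ties handled as in \citet{stone}, $k\to\infty$ and $k/n\to0$, then $\Len_P(\Ch)\to L_\alpha(P)$ for every $P$ with nonatomic features.
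\end{corollary}

For a binary response and a fitted label probability $\widehat\mu$, the excess length in \citet[Corollary 1]{barber} is of order
\[\alpha^{-1/2}\Big\{\big(\E|\widehat\mu(X)-\mu_P(X)|\big)^{1/2}+(\log n/n)^{1/4}\Big\}.\]
By~\eqref{eq:D}, our first error term is at most a constant times the first term here, and our second replaces $(\log n/n)^{1/4}$ by $n^{-1/2}$. If $\mu_P$ is bounded away from $0$ and $1$, our first term is linear in the root mean squared error of $\widehat\mu$. An estimator with the parametric rate then yields excess length $O(n^{-1/2})$.

\subsection{Sharpness of the remainder terms}

Let $\mathcal P_M$ consist of the binary distributions with $X$ uniform on $[0,1]^d$ and $\mu_P$ constant on each of $M$ fixed cells of equal volume.

\begin{theorem}\label{thm:sharp}
Suppose $\{0,1\}\subseteq\Ycal$.
\begin{enumerate}
\item[(a)] Let $1/(n+1)\le e\alpha\le1/2$. If $Y\equiv0$ and the features are nonatomic, then $L^\circ_\alpha(P)=0$ and $L_{\alpha,n}(P)\ge1/(2e\alpha(n+1))$.
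\item[(b)] Let $\alpha\le1/2$. There is a binary $P$ with nonatomic features such that $L_{\alpha,n}(P)-L_\alpha(P)\ge c\alpha/\sqrt{n\log n}$ for all $n\ge3$.
\item[(c)] Let $\alpha\le1/12$ and let $M$ be even. Up to universal constant factors,
\[\inf_{\Ch\text{ valid}}\ \sup_{P\in\mathcal P_M}\big\{\Len_P(\Ch)-L_\alpha(P)\big\}\asymp\min\Big\{1,\sqrt{\frac M{\alpha n}}\Big\}.\]
\end{enumerate}
\end{theorem}

\section{Main results: features with point masses}

When feature values repeat, the minimum length can be much smaller than $L_\alpha(P)$. Let $\eps(x)=\min\{1,(n^2p(x))^{-1/4}\}$, with $\eps(x)=1$ if $p(x)=0$. Define
\[\omega(x)=\sup\big\{\E_{P_x}[h(Y)Y]:\ |h|\le1,\ \E_{P_x}[h(Y)]=0,\ \E_{P_x}[h(Y)^2]\le\eps(x)^2\big\}.\]
This is the largest shift of the mean produced by a bounded reweighting of $P_x$ with $\chi^2$ divergence at most $\eps(x)^2$. Its mean, after trimming the largest $\gamma$ fraction of values, is
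\[\Omega_\gamma(P)=\inf\big\{\E_P[(1-a(X))\,\omega(X)]:\ a:\R^d\to[0,1],\ \E_P[a(X)]\le\gamma\big\}.\]

\begin{theorem}\label{thm:atoms}
For every $n\ge2$ and every $P$ on $\R^d\times\Ycal$,
\begin{align*}
L_{\alpha,n}(P)&\ge\sqrt\kappa\;\Omega_{\alpha+\kappa/6}(P)&&\text{for all }\kappa\in(0,1],\\
L_{\alpha,n}(P)&\le C\kappa^{-2}\big(\Omega_{\alpha-\kappa}(P)+1/n\big)&&\text{for all }\kappa\in(0,\alpha).
\end{align*}
\end{theorem}

The proof builds on the random sign perturbations and the use of repeated feature values in \citet{lee}. The new step is to use the same truncated residual, adapted to each $x$, both as the perturbation and in the test statistic.

To compare the results, let $M_\gamma$ be the least number of feature values with total mass at least $1-\gamma$, and let $\sigma_\beta^2$ be the $\beta$-quantile of $\Var(Y\mid X)$. For $\kappa=\gamma-\alpha-\beta>0$, \citet[Theorem 1]{lee} prove the lower bound $\frac13\kappa^{3/2}B$, where $B=\sigma_\beta^2\min\{1,M_\gamma^{1/4}n^{-1/2}\}$. The choice $h(y)=\eps(x)(y-\mu_P(x))$ gives $\omega(x)\ge\eps(x)\Var_{P_x}(Y)$. Also $\PP\{p(X)\le1/M_\gamma\}\ge\gamma$, so $\omega(X)\ge B$ with probability at least $\gamma-\beta$. Hence our lower bound is at least $\frac56\kappa^{3/2}B$.

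The gain can be of larger order. Let $X$ be uniform on $M$ points and let $Y$ be an independent Bernoulli$(t)$ variable, with $1/n\le t\le1/2$. Then $\omega=\min\{t,\eps\sqrt{t(1-t)}\}$. Up to constants depending only on $\alpha$,
\[L_{\alpha,n}(P)\asymp\min\big\{t,\ \sqrt t\,M^{1/4}n^{-1/2}\big\}.\]
The transition occurs at $M\asymp(nt)^2$. In this example, the upper and lower bounds of \citet{lee} differ by a factor of order $1/t$.

\section{Discussion}

For nonatomic features, $L_\alpha(P)$ is the exact limiting length of distribution-free inference on a bounded conditional mean, and it can be attained without knowledge of $P$. This answers the question at the end of \citet{barber}.

Some gaps remain. The worst-case remainder in Theorem~\ref{thm:oracle} and the lower bound in Theorem~\ref{thm:sharp}(b) differ by a factor $\sqrt{\log n}$ for fixed $\alpha$. Theorem~\ref{thm:atoms} does not give exact constants, its two bounds use different trimming levels, and its algorithm is tuned to $P$. We have also not studied how to compute the empirical plan efficiently.

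\appendix

\section{Proofs: lower bounds}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $K(\cdot\mid x,z)$ be the conditional law of $Y$ given $(X,Z)$. For almost every $(x,z)$, it is supported on $\Ycal$ and has mean $z$. Fix an integer $M$ and let $p_0=1-\sum_xp(x)$. We build a countable collection of weighted sites with independent contents:
\begin{itemize}
\item For each atom $x$, one site of weight $p(x)$ holds a draw of $(X,Z)$ given $X=x$.
\item If $p_0>0$, each of $M$ further sites, of weight $p_0/M$, holds a draw of $(X,Z)$ given $p(X)=0$.
\end{itemize}
Let $P^*$ be the distribution obtained by choosing a site according to its weight, reading its content $(x,z)$, and drawing $Y\sim K(\cdot\mid x,z)$. Almost surely, different sites have different values of $x$, so $\mu_{P^*}(x)=z$ at every site. Draw $N$ points from $P^*$. Validity, applied conditionally on the contents, gives $\PP\{Z_N\notin\Ch(X_N)\}\le\alpha$.

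If the content of a site were redrawn at each repeat visit, the $N$ points would be i.i.d.\ copies of $(X,Z,Y)$. The two experiments can be coupled to agree unless a site is visited twice. This has probability at most $\rho_n(P)+\binom N2/M$. Let $M\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:interval}}

Write $f_t^+(s)=(s-t)_+$ and $f_t^-(s)=(t-s)_+$. For $a\in\R$, define the linear functional
\[J_a(f)=\eta\,\E_Q[f(Y)]-\int_a^{a+g}f(s)\,ds,\]
and the closed sets $E^\pm=\{a:J_a(f_t^\pm)\ge0\text{ for all }t\in\R\}$. We need a point of $E^+\cap E^-$. Note that $J_a(1)=\eta-g>0$.

First, it suffices to check $t\in[0,1]$. For $t<0$ we have $f_t^+\le f_0^++|t|$, with equality on $[0,1]$, so $J_a(f_t^+)\ge J_a(f_0^+)+|t|J_a(1)\ge J_a(f_0^+)$. For $t>1$ we have $f_t^+\le f_1^+$, with equality on $[0,1]$, so $J_a(f_t^+)\ge J_a(f_1^+)$. The case of $f^-_t$ is symmetric. In particular, $-g\in E^+$ and $1\in E^-$.

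Next we show $E^+\cup E^-=\R$. Otherwise, there are $a\in\R$ and $u,v\in[0,1]$ with $J_a(f_u^-)<0$ and $J_a(f_v^+)<0$. If $u>v$, the identity
\[f_u^-+f_v^+=(u-v)+f_v^-+f_u^+\]
shows that $J_a(f_v^-)<0$ or $J_a(f_u^+)<0$. We can then replace $u$ by $v$, or $v$ by $u$. So assume $u\le v$. We have
\[\eta A_Q^+(v)<\int_a^{a+g}f_v^+\le\tfrac12(a+g-v)_+^2,\qquad\eta A_Q^-(u)<\int_a^{a+g}f_u^-\le\tfrac12(u-a)_+^2.\]
Thus $v+\sqrt{2\eta A_Q^+(v)}<a+g$ and $u-\sqrt{2\eta A_Q^-(u)}>a$. Subtracting gives $G^\circ_\eta(Q)<g$, a contradiction.

Since $\R$ is connected, $E^+$ and $E^-$ intersect. Now $J_a(f_t^+)$ is nonincreasing in $a$, $J_a(f_t^-)$ is nondecreasing in $a$, and $1\notin E^+$. Hence $a^*=\max E^+$ exists and belongs to $E^-$. Take $I=[a^*,a^*+g]$. This choice is measurable, because $a^*\ge a$ if and only if $J_a(f_t^+)\ge0$ for all rational $t$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

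We use the following measurable form of Strassen's theorem \citep[Theorem 1.3 and Proposition 2.3]{leskela}. Let $(F_x)$ and $(F'_x)$ be probability kernels into $\R$ with finite first moments, and suppose $\E_{F_x}|Z-t|\le\E_{F_x'}|Y-t|$ for all $x$ and $t$. Then there is a probability kernel giving, for each $x$, a coupling $(Z,Y)$ of $F_x$ and $F'_x$ with $\E[Y\mid Z]=Z$.

Fix $\eta>0$ and $\theta\in(0,1)$, and put $g(x)=\theta G_\eta(P_x)<\eta$. Let $I(x)$ be given by Lemma~\ref{lem:interval}, or be empty if $g(x)=0$. Define
\[F_x=\eta^{-1}\leb|_{I(x)}+(1-g(x)/\eta)\,\delta_{z(x)},\]
where $z(x)\in\R$ is chosen so that $F_x$ has mean $\mu_P(x)$. For $t\ge z(x)$, the lemma gives $\E_{F_x}(Z-t)_+\le\E_{P_x}(Y-t)_+$. For $t\le z(x)$, it gives $\E_{F_x}(t-Z)_+\le\E_{P_x}(t-Y)_+$. As the means agree, either inequality implies $\E_{F_x}|Z-t|\le\E_{P_x}|Y-t|$.

We therefore have a triple $(X,Z,Y)$ as in Lemma~\ref{lem:key} with $Z\mid X\sim F_X$. It follows that
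\[\alpha+\rho_n(P)\ge\PP\{Z\notin\Ch(X)\}\ge\frac{\E[\leb(I(X)\setminus\Ch(X))]}\eta\ge\frac{\theta\,\E[G_\eta(P_X)]-\Len_P(\Ch)}\eta.\]
Letting $\theta\to1$ and optimizing over $\eta$ proves the first inequality of the theorem. The second holds because~\eqref{eq:L} has a maximizer $\eta\le1/\alpha$.\qed

\subsection{Proof of Corollary~\ref{cor:examples}}

(a) The objective defining $G^\circ_\eta$ is $v-u+\sqrt{2\eta(1-t)u}+\sqrt{2\eta t(1-v)}$. It is concave in $(u,v)$, so its minimum is attained at $(0,0)$, $(0,1)$ or $(1,1)$. This gives the formula.

Barber's bound is the infimum of $\E[\ell(\mu_P(X),a(\mu_P(X)))]$ over $a:[0,1]\to[0,1]$ with $\E[a(\mu_P(X))]\le\alpha$. Here $\ell(t,a)=\ell(1-t,a)$ and $\ell(0,a)=0$. For $0<t\le1/2$, $\ell(t,\cdot)$ is the convex function equal to $1-a/(2t)$, $t/(2a)$ and $2(1-a)t$ on $[0,t]$, $[t,1/2]$ and $[1/2,1]$, respectively. For such $t$, the minimum of $\ell(t,a)+\eta a$ is attained at $a=1$ if $\eta\le2t$, at $a=\sqrt{t/(2\eta)}$ if $2t\le\eta\le1/(2t)$, and at $a=0$ otherwise. In each case it equals $G_\eta(Q)$. Lagrange duality, as in the proof of Lemma~\ref{lem:dual} below, now identifies her bound with~\eqref{eq:L}.

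(b) Let $A(t)=\E(\xi-t)_+$ and $w=2A(q)/\alpha>0$, so that $2q+w=2\E[\xi\mid\xi>q]$. The choice $u=\mu_P(x)-q$, $v=\mu_P(x)+q$ gives, for all $\eta$,
\[G^\circ_\eta(P_x)\le2q+2\sqrt{\eta\alpha w}\le2q+w+\eta\alpha.\]
Thus $L_\alpha(P)\le L^\circ_\alpha(P)\le2q+w$. For the converse, fix $\eta=w/\alpha$ and $z=q+w$. It suffices to prove $G_\eta(P_x)\ge2z$.

Let $k(t)=\eta A(t)-(z-t)^2/2$ on $[0,z]$. Then $k(q)=k'(q)=0$, $k(z)\ge0$, and $k'$ is concave because the density is nonincreasing. If $k'$ were positive somewhere on $[0,q)$, it would be negative on $(q,z]$, contradicting $k(z)\ge0$. So $k'\le0$ on $[0,q]$. In particular, $k\ge0$ there, and $k'(0)\le0$ gives $\eta\ge2z$. On $[q,z]$, $k'$ can change sign only from positive to negative, so $k\ge0$ there too.

For $t\in[-z,0]$, symmetry gives $2\eta A(t)=2\eta A(-t)-2\eta t\ge(z+t)^2-4zt=(z-t)^2$. Hence $t+\sqrt{2\eta A(t)}\ge z$ for all $t\ge-z$. For $t<-z$ we have $A(t)\ge z$, so $\sqrt{2\eta A(t)}\ge2z$. The objective defining $G^\circ_\eta(P_x)$ has the form $t_1+t_2+\sqrt{2\eta A(t_1)}+\sqrt{2\eta A(t_2)}$ with $t_1+t_2\ge0$. In all cases it is at least $2z$.\qed

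\section{Proofs: upper bounds}

\subsection{Proof of Lemma~\ref{lem:dual}}

Since $\inf_{w>0}(w/2+\eta A/w)=\sqrt{2\eta A}$, we have
\[\inf_\tau\big\{|\tau|+\eta\,\E_Q[\phi_\tau(Y)]\big\}=G_\eta(Q).\]
The infimum is unchanged if tuples are required to be rational. Choosing at each $x$ the first nearly optimal action in an enumeration shows that
\[\inf_\lambda\{\size_P(\lambda)+\eta\cost_P(\lambda)\}=\E[G_\eta(P_X)],\]
where $\lambda$ ranges over plans of finite cost. Let $V(a)=\inf\{\size_P(\lambda):\cost_P(\lambda)\le a\}$. The last display gives $V(\alpha)\ge L_\alpha(P)$.

The function $V$ is nonincreasing, convex because plans can be mixed, and finite on $[0,\infty)$ because of the full action. It therefore has a subgradient $-\eta\le0$ at $\alpha$. Every plan of finite cost then satisfies $\size_P(\lambda)+\eta\cost_P(\lambda)\ge V(\alpha)+\eta\alpha$, and so $V(\alpha)\le L_\alpha(P)$. Omitting $\emptyset$ replaces $G_\eta$ by $G^\circ_\eta$ throughout.\qed

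\subsection{Proof of Lemma~\ref{lem:calib}}

Condition on the training data and on $X_N$. The probability of missing $\mu_P(X_N)$ is at most $\phi_{\nu_N}(\mu_P(X_N))$. By Jensen's inequality, this is at most the conditional expectation of $\phi_{\nu_N}(Y_N)$. By exchangeability, $\E[\phi_{\nu_N}(Y_N)]=N^{-1}\E[\sum_j\phi_{\nu_j}(Y_j)]\le\alpha$.\qed

\subsection{A supporting lemma}

\begin{lemma}\label{lem:emp}
If the data are drawn from $P$, the empirical plan $\lambda$ for a fixed model $Q$ satisfies
\[\E|\lambda_{X_N}|\le L_\alpha(P)+\sqrt{\frac8\alpha}\,\Delta_P(Q)+\sqrt{\frac\pi{2N}}+\frac1{4N}.\]
\end{lemma}

\begin{proof}
By exchangeability and~\eqref{eq:empplan}, $\E|\lambda_{X_N}|\le\E[L_\alpha(P_N^Q)]+1/(4N)$. By definition, $|G_\eta(F)-G_\eta(F')|\le2\sqrt{2\eta}\,D(F,F')$. Restricting~\eqref{eq:L} to $\eta\le1/\alpha$, we obtain
\[L_\alpha(P_N^Q)\le L_\alpha(P)+\frac{\sqrt{8/\alpha}}N\sum_{i=1}^ND(Q_{X_i},P_{X_i})+\sup_{\eta\ge0}\Big|\frac1N\sum_{i=1}^NG_\eta(P_{X_i})-\E[G_\eta(P_X)]\Big|.\]
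The map $\eta\mapsto G_\eta(P_x)$ is the distribution function of a variable in $[0,\infty]$. Given the features, draw $V_i$ independently with these distribution functions at $x=X_i$. The $V_i$ are marginally i.i.d. By Jensen's inequality, the expected supremum is at most the expected Kolmogorov distance between their empirical and true distribution functions. That distance exceeds $t$ with probability at most $2e^{-2Nt^2}$ \citep{massart}, so its mean is at most $\sqrt{\pi/(2N)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\emph{Validity.} Let $\widetilde\tau$ denote the tuple~\eqref{eq:rescale}. For $y>v$,
\[\phi_{\widetilde\tau}(y)=\frac{b(y-v)}{Sw^++1-v}\le\frac{b(y-v)}{Sw^++y-v}=\frac{b\,\phi_\tau(y)}{S+\phi_\tau(y)}.\]
The same bound holds for $y<u$ by symmetry, and both sides vanish for $y\in[u,v]$. When $j$ is the test point, $\lambda$ and $b$ are unchanged, and $S$ becomes $S_j=\sum_{i\le N,\,i\ne j}R_i$. The map $z\mapsto z/(S_j+z)$ is concave on $[0,\infty)$, also when $S_j=0$. Averaging over $\tau$ therefore gives
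\[\phi_{\nu_j}(Y_j)\le\lambda_{X_j}(\emptyset)+\frac{bR_j}{\sum_{i=1}^NR_i}.\]
The sum over $j$ is at most $\alpha N$, so Lemma~\ref{lem:calib} applies.

\emph{Length.} We have
\begin{equation}\label{eq:size}
|\widetilde\tau|\le v-u+\frac Sb\cdot\frac{w^-+w^+}2+\frac1{2b}.
\end{equation}
First take a fixed plan that never uses $\emptyset$ and has $\cost_P(\lambda)\le\alpha$. Then $b=\alpha N$, $\E[S]\le b$, and $S$ is independent of $\tau$. So $\Len_P(\Ch)\le\size_P(\lambda)+1/(2\alpha N)$. Lemma~\ref{lem:dual} gives the bound involving $L^\circ_\alpha(P)$.

Next, start from the empirical plan for $Q_x=P_x$. Let $\beta\le\alpha$ be its average probability of $\emptyset$ over $X_1,\dots,X_N$, and let $\kappa=(2N)^{-1/2}$. If $\beta>0$, replace $\emptyset$ by the full action with probability $\min\{1,\kappa/\beta\}$. This does not increase the cost, increases the size by at most $\kappa$, and ensures $b\ge N\min\{\alpha,\kappa\}$. For data from $P$, the cost constraint gives $\E[S\mid X_1,\dots,X_N]\le b$. By~\eqref{eq:size}, exchangeability and Lemma~\ref{lem:emp},
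\[\Len_P(\Ch)\le L_\alpha(P)+\sqrt{\frac\pi{2N}}+\frac1{4N}+\kappa+\frac1{2\kappa N}+\frac1{2\alpha N}.\]
Since $\sqrt{\pi/2}+1/4+\sqrt2<3$, the result follows.\qed

\subsection{Proof of Theorem~\ref{thm:adaptive}}

\emph{Validity.} Each $\psi_i$ is continuous and nonincreasing, with $0\le\psi_i(\delta)\le1/\delta$ on $(0,1]$. The left side of the constraint in~\eqref{eq:delta} decreases continuously from $\infty$ to $0$, so the minimum exists. Let $\widehat\delta_j$ be its value when $j$ is the test point, and let $\delta=\widehat\delta_k$ be the smallest of these values. Then
\[\sum_{j=1}^N\phi_{\nu_j}(Y_j)=\sum_{j=1}^N(1-\widehat\delta_j)\psi_j(\widehat\delta_j)\le(1-\delta)\Big(\sum_{j\ne k}\psi_j(\delta)+\frac1\delta\Big)\le\alpha N,\]
and Lemma~\ref{lem:calib} applies.

\emph{Length.} Since $|\tau+\delta|\le|\tau|+\delta$, we have $\Len_P(\Ch)\le\E|\lambda_{X_N}|+2\E[\widehat\delta]$. To bound $\widehat\delta$, condition on $X_1,\dots,X_N$, put $\bar D^2=N^{-1}\sum_{i=1}^ND(Q_{X_i},P_{X_i})^2$, and fix $s\in(0,1/2)$.

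For $r\in[0,1]$ and $w\ge0$, the inequality $e^z\le1/(1-z)$ for $z<1$ gives
\[\exp\Big(\frac{sr}{w+2s}\Big)\le1+\frac{sr}{w+2s-sr}\le1+\frac{sr}{w+s}.\]
It also gives $e^s\le1+s/(1-s)$. At most one of the two terms in the score of a tuple is nonzero. Therefore every action, including $\emptyset$, satisfies
\begin{equation}\label{eq:mgf}
\exp\big(s\,\phi_{\tau+2s}(y)\big)\le1+\frac s{1-s}\,\phi_{\tau+s}(y).
\end{equation}
Next, Cauchy--Schwarz gives $(\sqrt A+D)^2/(w+s)\le A/w+D^2/s$. Applying this to each of the two terms of the score (a term with $w=0$ vanishes identically) yields
\begin{equation}\label{eq:model}
\E_{P_x}[\phi_{\tau+s}(Y)]\le\E_{Q_x}[\phi_\tau(Y)]+2D(Q_x,P_x)^2/s.
\end{equation}
The responses are conditionally independent. Jensen's inequality over $\tau$, followed by~\eqref{eq:mgf}, \eqref{eq:model} and~\eqref{eq:empplan}, gives
\[\E\Big[\exp\Big(s\sum_{i=1}^n\psi_i(2s)\Big)\Bigm|X_1,\dots,X_N\Big]\le\exp\Big(\frac{s\alpha N}{1-s}+4N\bar D^2\Big).\]
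If $\widehat\delta>2s$, then $s\sum_{i\le n}\psi_i(2s)>s\alpha N/(1-2s)-1/2$. Since $\frac1{1-2s}-\frac1{1-s}\ge s$, Markov's inequality implies
\[\PP\{\widehat\delta>2s\mid X_1,\dots,X_N\}\le\exp\big(\tfrac12+4N\bar D^2-\alpha Ns^2\big).\]
This holds trivially for $s\ge1/2$ as well. Integrating the tail shows that $\alpha N\widehat\delta^2/4$ has conditional mean at most $3/2+4N\bar D^2$. Hence
\[\E[\widehat\delta]\le\sqrt{6/(\alpha N)}+4\Delta_P(Q)/\sqrt\alpha.\]
We conclude by Lemma~\ref{lem:emp}, using $8+\sqrt8<11$ and $2\sqrt6+\sqrt{\pi/2}+1/4<8$.\qed

\subsection{Proof of Corollary~\ref{cor:split}}

Apply Theorem~\ref{thm:adaptive} conditionally on $\widehat Q$, and use Jensen's inequality and $8\sqrt2<12$. \citet{stone} proves that the nearest neighbor regression estimate is $L^1$-consistent for every distribution with an integrable response. Applied to $\one{Y\le y}$, this gives $\E|\widehat Q_X([0,y])-P_X([0,y])|\to0$ for each $y$. Integrating over $y\in[0,1]$ gives $\E[\mathsf W(\widehat Q_X,P_X)]\to0$. The convergence claim now follows from~\eqref{eq:D} and Theorem~\ref{thm:lower}.\qed

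\subsection{Proof of Theorem~\ref{thm:sharp}}

We use the hard distributions for $Z$ from \citet{barber}, with $Y\mid X,Z\sim\mathrm{Bernoulli}(Z)$. Let $\Ch$ be valid. If $P$ is binary with nonatomic features and $\mu_P\le1/2$, take $Z\mid X\sim(1-2\mu_P(X))\delta_0+2\mu_P(X)\,\mathrm{Unif}[0,1]$. Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:binary}
\E_P\big[2\mu_P(X_N)\leb([0,1]\setminus\Ch(X_N))\big]\le\alpha.
\end{equation}

(a) Taking $u=v=0$ shows $L_\alpha^\circ(P)=0$. Let $t=1/N$ and $a=e\alpha$. Let $P'$ have the same features as $P$ and an independent Bernoulli$(t)$ response. Apply Lemma~\ref{lem:key} to $P'$, with $Z\sim(1-2a)\delta_0+2a\,\mathrm{Unif}[0,t/a]$ independent of $X$. With probability $(1-t)^n\ge1/e$, all training responses are zero, and conditionally on this event the training sample has law $P^n$. Hence
\[\alpha\ge e^{-1}\cdot2a\Big(1-\frac at\Len_P(\Ch)\Big),\]
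which rearranges to $\Len_P(\Ch)\ge t/(2a)$.

(b) Let $X$ be uniform on $[0,1]^d$, and let $\mu_P=1/2$ on a set $B$ of volume $\alpha$ and $\mu_P=0$ elsewhere. Then $\E[G_\eta(P_X)]\le\eta\alpha$, so $L_\alpha(P)=0$. Let $V\in[0,1]$ be the average of $\leb(\Ch(x)\cap[0,1])$ over $x\in B$ and the randomization. It is a function of the training sample, and $\Len_P(\Ch)\ge\alpha\E_P[V]$.

Set $k=1+\log n$ and $\gamma=(nk)^{-1/2}$. Define $P'$ by $dP'/dP=1+\xi(x)$, where $\xi=\gamma$ on $B$ and $\xi=-\gamma\alpha/(1-\alpha)$ elsewhere. By~\eqref{eq:binary}, $\alpha(1+\gamma)(1-\E_{P'}[V])\le\alpha$, so $\E_{P'}[V]\ge\gamma/2$. Since $|\xi|\le\gamma$ and $\E_P[\xi]=0$, Hoeffding's lemma gives $\E_P[(1+\xi)^k]\le e^{k^2\gamma^2/2}$. By H\"older's inequality,
\[\gamma/2\le\E_{P'}[V]\le e^{nk\gamma^2/2}(\E_P[V])^{1-1/k}=\sqrt e\,(\E_P[V])^{1-1/k}.\]
As $\gamma/(2\sqrt e)\ge n^{-3}$, we obtain $\E_P[V]\ge(\gamma/(2\sqrt e))^{1+1/\log n}\ge e^{-3}\gamma/(2\sqrt e)$, which proves (b).

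(c) For the upper bound, let $\widehat Q$ be the empirical law of the responses in each cell. If a cell contains $j\ge1$ fitting points, its expected squared Hellinger error is at most its expected $\chi^2$ error, which is at most $1/j$. Since $D\le1$ always, the expected value of $D^2$ is at most $2/(j+1)$ for every $j\ge0$. For $J\sim\mathrm{Binomial}(\lfloor n/2\rfloor,1/M)$ we have $\E[2/(J+1)]\le2M/(\lfloor n/2\rfloor+1)\le4M/n$. Use Corollary~\ref{cor:split} if $M\le\alpha n$, and return $[0,1]$ otherwise.

For the lower bound, let $t=4\alpha$ and $\theta=\min\{\frac12,\frac1{64}\sqrt{M/(\alpha n)}\}$. Group the cells into pairs, and let $\sigma\in\{\pm1\}^M$ have opposite signs within each pair. Let $P^\sigma$ have label probability $t(1+\theta\sigma_m)\in[2\alpha,1/2]$ on cell $m$. On negative cells, use the action $(0,0,0,1)$ with probability $2\alpha/(t(1-\theta))$, and use the full action in all other cases. This plan has cost $\alpha$, so Lemma~\ref{lem:dual} gives
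\[L_\alpha(P^\sigma)\le1-\frac1{8(1-\theta)}\le\frac78-\frac\theta8.\]
Let $e_m(\sigma)\in[0,1]$ be the mean of $\leb([0,1]\setminus\Ch(X_N))$ under $P^\sigma$, given that $X_N$ is in cell $m$. By~\eqref{eq:binary}, $M^{-1}\sum_m(1+\theta\sigma_m)e_m(\sigma)\le1/8$.

Flipping one pair of signs changes the law of the training sample by a Kullback--Leibler divergence of at most $n\cdot\frac2M\cdot\frac{(2t\theta)^2}{t/4}=128n\alpha\theta^2/M\le1/32$. By Pinsker's inequality, it changes $e_m$ by at most $1/8$. For uniformly random $\sigma$, we thus have $\E[\sigma_me_m(\sigma)]\ge-1/16$. Consequently $\E_\sigma[\Len_{P^\sigma}(\Ch)]\ge7/8-\theta/16$, and some $\sigma$ has excess length at least $\theta/16$.\qed

\section{Proofs: features with point masses}

\subsection{A supporting lemma}

\begin{lemma}\label{lem:huber}
For $\zeta_0\in(0,1)$, there are measurable functions $m(x)\in[0,1]$ and $\zeta(x)>0$ with the following property. Let $h(x,y)$ be $(y-m(x))/\zeta(x)$ truncated to $[-1,1]$, and let $r(x,y)=(|y-m(x)|-\zeta(x))_+$. Then for each $x$, with expectations under $P_x$,
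\[\E[h]=0,\qquad\E[h^2]\le\eps^2,\qquad0\le\E[hY]\le\omega\le\zeta\eps^2+\E[r]\le\E[hY]+\zeta_0.\]
\end{lemma}

\noindent Letting $\zeta_0\to0$ shows in particular that $\omega$ is measurable.

\begin{proof}
We use the joint location and scale criterion of \citet{huber}. Let $H_\zeta(z)=\max_{|a|\le1}(az-\zeta a^2/2)$, and minimize $\E[H_\zeta(Y-m)]+\zeta\eps^2/2$ over $(m,\zeta)\in[0,1]\times[\zeta_0,\sqrt n]$. The objective is measurable in $x$ and continuous on this compact set, so it has a measurable minimizer \citep[Theorem 18.19]{aliprantis}.

The partial derivatives are $-\E[h]$ and $(\eps^2-\E[h^2])/2$. We have $\E[h]\ge0$ at $m=0$, $\E[h]\le0$ at $m=1$, and $\E[h^2]\le1/n\le\eps^2$ at $\zeta=\sqrt n$. The first-order conditions therefore give $\E[h]=0$ and $\E[h^2]\le\eps^2$, with equality in the latter unless $\zeta=\zeta_0$. In particular, $\E[hY]\le\omega$.

Now $H_\zeta(y-m)=\zeta h^2/2+r$ and $h\cdot(y-m)=\zeta h^2+r$. Any $\widetilde h$ feasible in the definition of $\omega$ satisfies
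\[\E[\widetilde hY]=\E[\widetilde h\cdot(Y-m)]\le\E[H_\zeta(Y-m)]+\zeta\eps^2/2\le\zeta\eps^2+\E[r].\]
Finally, $\E[hY]=\zeta\E[h^2]+\E[r]\ge0$, and $\zeta(\eps^2-\E[h^2])\le\zeta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:atoms}}

Let $\Acal=\{x:p(x)>n^{-2}\}$. Then $\eps(x)^{-2}=n\sqrt{p(x)}$ on $\Acal$, and $\eps(x)=1$ elsewhere.

\paragraph{Lower bound.}
Take $h$ from Lemma~\ref{lem:huber}, and put $\omega_0(x)=\E_{P_x}[h(x,Y)Y]$. Partition $\R^d$ into countably many cells $B$, each of which is a single point of $\Acal$ or has probability at most $n^{-2}$. For either kind of cell, $c_B=\E_P[h^2\one{X\in B}]$ satisfies $n^2c_B^2\le\PP\{X\in B\}$.

For $\theta\in[0,1]$ and signs $\sigma=(\sigma_B)$, define $P^\sigma$ by $dP^\sigma/dP=1+\theta\sigma_Bh(x,y)$ for $x\in B$. It has the same feature distribution as $P$, and its regression function is $\mu_P+\theta\sigma_B\omega_0$ on $B$. Average $(P^\sigma)^n$ over independent uniform signs. The $\chi^2$ divergence of this mixture from $P^n$ satisfies
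\[1+\chi^2=\E_{\sigma,\sigma'}\Big[\Big(1+\theta^2\sum_B\sigma_B\sigma'_Bc_B\Big)^n\Big]\le\prod_B\cosh(n\theta^2c_B)\le e^{\theta^4/2}\le1+\theta^4.\]
The total variation distance is thus at most $\theta^2/2$.

Let $a(x,\theta)$ be the probability, with training data from $P$, that $\Ch(x)$ contains neither of the points $\mu_P(x)\pm\theta\omega_0(x)$. Validity under every $P^\sigma$ implies $\E[a(X,\theta)]\le\alpha+\theta^2/2$. Let $a(x)$ be the average of $a(x,\theta)$ over $\theta\in[0,\sqrt\kappa]$. Then $\E[a(X)]\le\alpha+\kappa/6$, and a change of variables gives $\E[\leb(\Ch(x))]\ge\sqrt\kappa\,\omega_0(x)(1-a(x))$. Hence $\Len_P(\Ch)\ge\sqrt\kappa\,(\Omega_{\alpha+\kappa/6}(P)-\zeta_0)$. Let $\zeta_0\to0$.

\paragraph{Upper bound.}
Apply Lemma~\ref{lem:huber} to $P$ with $\zeta_0=1/n$, and put $\bar\omega=\omega+1/n$. Then $\zeta\eps^2+\E_{P_x}[r]\le\bar\omega$. These functions are now fixed. Suppose the data come from an arbitrary $P'$, with expectation $\E'$. For $x\in\Acal$, let
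\[b_x=\E'[h(X,Y)\one{X=x}],\qquad c_x=\E'[h(X,Y)^2\one{X=x}].\]
Set $\theta_0=\E'[r(X,Y)/\bar\omega(X)]$, $\theta_1=n(n-1)\sum_xb_x^2$ and $\theta_2=n(n-1)\sum_xc_x^2$. We have $|y-m-\zeta h|=r$ and $\zeta/\bar\omega\le\eps^{-2}$. Together with Cauchy--Schwarz, these give
\begin{equation}\label{eq:Theta}
\Theta:=\E'\Big[\frac{|\mu_{P'}(X)-m(X)|}{\bar\omega(X)}\Big]\le1+\theta_0+n\sum_{x\in\Acal}\sqrt{p(x)}\,|b_x|\le1+\theta_0+\sqrt{2\theta_1}.
\end{equation}
With $h_i=h(X_i,Y_i)$, unbiased estimates of $\theta_0,\theta_1,\theta_2$ are
\[W_0=\frac1n\sum_{i=1}^n\frac{r(X_i,Y_i)}{\bar\omega(X_i)},\qquad W_l=\sum_{\substack{i,j\le n\\i\ne j}}\one{X_i=X_j\in\Acal}(h_ih_j)^l\quad(l=1,2).\]
Since $0\le r/\bar\omega\le n$, we have $\Var(W_0)\le\theta_0$. Separating pairs that share two indices from pairs that share one gives
\[\Var(W_1)\le2n(n-1)\sum_xc_x^2+4n(n-1)(n-2)\sum_xb_x^2c_x\le2\theta_2+4\theta_1\sqrt{\theta_2}.\]
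The same calculation, with $h^4\le h^2$, gives $\Var(W_2)\le2\theta_2+4\theta_2^{3/2}$.

Let $k^2=12/\kappa$. By Chebyshev's inequality, the following all hold with probability at least $1-\kappa/4$:
\begin{gather*}
\theta_0\le W_0+k\sqrt{\theta_0},\qquad\theta_2\le W_2+k\sqrt{2\theta_2}+2k\theta_2^{3/4},\\
\theta_1\le W_1+k\sqrt{2\theta_2}+2k\theta_1^{1/2}\theta_2^{1/4}.
\end{gather*}
Young's inequality then gives $\theta_0\le2W_0+k^2$, $\theta_2\le C(W_2+k^4)$ and $\theta_1\le C(|W_1|+k^2\sqrt{\theta_2})$. By~\eqref{eq:Theta}, there is a universal constant $C_0$ such that, on this event,
\[\Theta\le\widehat\Theta:=C_0\big(\kappa^{-1}+W_0+\sqrt{|W_1|+W_2}\big).\]
By Markov's inequality over $X_N$, the interval $m(X_N)\pm4\widehat\Theta\,\bar\omega(X_N)/\kappa$ misses $\mu_{P'}(X_N)$ with probability at most $\kappa/2$.

Fix $a:\R^d\to[0,1]$ with $\E_P[a(X)]\le\alpha-\kappa$. If $\sum_{i=1}^Na(X_i)>(\alpha-\kappa/2)N$, return $[0,1]$. Otherwise, return the empty set with probability $a(X_N)$, and the interval above with the remaining probability. By exchangeability, the empty set is returned with probability at most $\alpha-\kappa/2$ under every $P'$. The algorithm is therefore valid.

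Now take $P'=P$. Then $\theta_0\le1$ and $\theta_1=0$. Also $\theta_2\le1$, because $c_x\le\sqrt{p(x)}/n$. Thus $\E[W_1^2]\le2$ and $\E[\widehat\Theta]\le C/\kappa$. By Chebyshev's inequality, the sum $\sum_ia(X_i)$ exceeds its threshold with probability at most $1/(N\kappa^2)$. Since $\widehat\Theta$ is independent of $X_N$,
\[\Len_P(\Ch)\le\frac1{N\kappa^2}+\frac C{\kappa^2}\,\E_P\big[(1-a(X))\,\bar\omega(X)\big].\]
Taking the infimum over $a$ completes the proof.\qed

\end{document}
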